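# The Harris criterion for pinning in a long-range correlated Gaussian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinrib and Halperin predicted that disorder correlations decaying like $k^{-a}$, with $a>1$, do not change the Harris criterion. We prove this for the pinning model with Gaussian disorder. In the predicted irrelevant regime, the quenched and annealed critical points coincide at weak disorder, and the free energy has the homogeneous critical behaviour up to constants. This holds whenever the spectral density is bounded, which we show is exactly when the model has a phase transition. In the complementary regime, including all remaining marginal cases, we prove that the critical points differ at every disorder strength, provided the covariances are $O(k^{-a})$ with $a>1$ and have nonzero sum.

## 1. Introduction

### The model

Let $\tau$ be a renewal process started at $0$, with law $\mathbf P$ and jump distribution
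$$K(n)=L(n)\,n^{-1-\alpha}>0,\qquad \sum_{n\ge1}K(n)=1,$$
where $\alpha>0$ and $L$ is slowly varying. The points of $\tau$ are called *contacts*. Put $\delta_i=\mathbf 1_{\{i\in\tau\}}$ and $\bar K(n)=\sum_{k>n}K(k)$.

Let $\omega$ be a centred, stationary, ergodic Gaussian sequence with covariances $\rho_k=\mathbb E[\omega_0\omega_k]$. Let $\|\Gamma\|$ be the norm of $\Gamma=(\rho_{i-j})$ on $\ell^2(\mathbb Z)$. It is finite if and only if $\omega$ has a bounded spectral density, and $\|\Gamma\|\le\sum_{k\in\mathbb Z}|\rho_k|$. Set
$$Z_{0,n}=\mathbf E\Big[e^{\sum_{i=1}^n(\beta\omega_i+h)\delta_i}\,\delta_n\Big],$$
and let $Z_{j,j+n}$ be the same quantity in the environment shifted by $j$. The quenched and annealed free energies are
$$F(\beta,h)=\lim_n\tfrac1n\log Z_{0,n},\qquad F^{\rm a}(\beta,h)=\limsup_n\tfrac1n\log\mathbb EZ_{0,n}.$$
The first limit exists almost surely and in $L^1$, and is deterministic [G, Theorem 4.6]. We have $0\le F\le F^{\rm a}$. The critical points
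$$h_c(\beta)=\inf\{h:F>0\},\qquad h_c^{\rm a}(\beta)=\inf\{h:F^{\rm a}>0\}$$
therefore satisfy $h_c\ge h_c^{\rm a}$. For $\alpha<1$, the homogeneous free energy is $F(0,t)=t^{1/\alpha+o(1)}$ as $t\downarrow0$.

The Harris condition for irrelevance of disorder is
$$\alpha<\tfrac12,\qquad\text{or}\qquad \alpha=\tfrac12\ \text{ and }\ \sum_n\frac1{nL(n)^2}<\infty.\tag{H}$$

### Previous results

*Independent disorder.* Under (H), weak disorder produces no critical point shift and does not change the exponent [A, T, L]. If (H) fails, then $h_c>h_c^{\rm a}$ for all $\beta>0$ [DGLT, AZ, GLT]. The marginal case was completed by Berger and Lacoin [BL].

*Finite-range correlations.* Poisat proved irrelevance under (H) in [P1]. He proved a critical point shift for $\alpha\in(1/2,1)$ and for $\alpha>1$ in [P2].

*Infinite-range Gaussian correlations.* The prediction of Weinrib and Halperin [WH] is that the criterion is unchanged when $\rho_k\approx k^{-a}$ with $a>1$. The following was known.

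- The annealed exponent equals the homogeneous one if $\sum k|\rho_k|<\infty$ [B, P3].
- For summable correlations with $\Gamma$ invertible, the quenched transition is at least of second order [B]. So the exponent differs from the homogeneous one when $\alpha>1/2$.
- Under the same assumptions, if $K$ has finite mean, there is a critical point shift for small $\beta$, with known asymptotics [BP].
- For nonnegative correlations with $a<1$, one has $h_c=-\infty$ [B].

More is known for a hierarchical model [BT], and for a non-Gaussian environment with its own renewal structure [CCP]. For the Gaussian model, Berger [B] left open both irrelevance and the criterion for a critical point shift. To my knowledge, irrelevance had not been proved for any exponent $a$. Song, Wang and Wei list it as open in September 2026 [SWW, §1.2 and §1.4].

### New results

**Theorem 1 (irrelevance).** *Assume (H). There are constants $g_0,t_0,c,C>0$, depending only on $K$, such that if $\beta^2\|\Gamma\|\le g_0$, then $h_c(\beta)=h_c^{\rm a}(\beta)$ and*
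$$c\,F(0,t)\le F(\beta,h_c(\beta)+t)\le F^{\rm a}(\beta,h_c(\beta)+t)\le C\,F(0,t)\qquad(0<t\le t_0).$$

This covers all summable correlations, of any sign. It also covers some non-summable ones, such as $\rho_k=(\sin k)/k$. The class of environments cannot be enlarged:

**Proposition 2.** *If $\|\Gamma\|=\infty$, then $h_c(\beta)=-\infty$ for every $\beta>0$.*

**Theorem 3 (relevance).** *Assume that (H) fails, that $|\rho_k|=O(k^{-a})$ for some $a>1$, and that $\sum_{k\in\mathbb Z}\rho_k>0$. Then $h_c(\beta)>h_c^{\rm a}(\beta)$ for every $\beta>0$.*

Thus, for the covariances of Theorem 3, **the two critical points coincide for some $\beta>0$ if and only if (H) holds.** The marginal case of Theorem 3 goes beyond [P2] even for finite-range correlations.

The sum $\sum\rho_k$ is always nonnegative, and its positivity is weaker than the invertibility assumed in [B, BP]. We do not treat relevance when $\sum\rho_k=0$, and we do not estimate the size of the shift.

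### Method

The starting point is the idea of [P1]. Averaging over correlated disorder produces a self-interacting polymer. One takes this annealed polymer as the reference law, and controls the disorder through exponential moments of the intersection of two replicas of it. In [P1], the annealed law is accessible through a finite transfer matrix, which we no longer have.

We show that the two-replica moment also controls the annealed self-interaction (Lemma 4). This gives a closed induction, which proves Theorem 1.

Theorem 3 uses an approximate version, at every scale, of another observation from [P1]: a long jump erases the memory of the annealed polymer. We combine it with an entropy argument, in the spirit of [CdH], and with multilinear statistics of the type used in [GLT, BL].

We use standard facts on regular variation freely: uniform convergence, Potter's bounds and Karamata's theorem [BGT]. We also use the entropy inequality
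$$E_\mu f\le \mathrm{KL}(\mu\,|\,\mu')+\log E_{\mu'}e^f.\tag{1}$$

## 2. Two tools

### Decoupling by two replicas

Suppose $\|\Gamma\|<\infty$, and write $g=\beta^2\|\Gamma\|$. A prime denotes an independent copy.

Let $X,Y$ be independent bounded random vectors, supported on a fixed finite subset of $\mathbb Z$. For $t\ge0$,
$$Ee^{t\langle X,\Gamma Y\rangle}\le\Big(Ee^{t\|\Gamma\|\langle X,X'\rangle}\Big)^{1/2}\Big(Ee^{t\|\Gamma\|\langle Y,Y'\rangle}\Big)^{1/2}.\tag{2}$$
Indeed,
$$E\langle X,\Gamma Y\rangle^k=\langle EX^{\otimes k},\Gamma^{\otimes k}EY^{\otimes k}\rangle\le\|\Gamma\|^k\,\|EX^{\otimes k}\|\,\|EY^{\otimes k}\|,$$
and $\|EX^{\otimes k}\|^2=E\langle X,X'\rangle^k$. Now sum the exponential series and apply Cauchy–Schwarz.

**Lemma 4.** *Let $X_1,\dots,X_m$ be independent bounded random vectors, supported on fixed disjoint finite sets. Let $U=\beta^2\sum_{i<j}\langle X_i,\Gamma X_j\rangle$. Then*
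$$\prod_j\Big(Ee^{2g\langle X_j,X_j'\rangle}\Big)^{-1/2}\le Ee^U\le\prod_j\Big(Ee^{2g\langle X_j,X_j'\rangle}\Big)^{1/2}.$$

*Proof.* We use the standard random-partition decoupling of quadratic forms. Colour each index red or blue by a fair coin, and let $X_R,X_B$ be the sums of the red and of the blue vectors. Then $U$ is the average over colourings of $2\beta^2\langle X_R,\Gamma X_B\rangle$. Apply Jensen's inequality, and then (2) for each colouring. Since $\langle X_R,X_R'\rangle=\sum_{j\text{ red}}\langle X_j,X_j'\rangle$, and likewise for blue, the upper bound follows.

For the lower bound, put $x_j=EX_j$. Since $\Gamma$ is positive semidefinite,
$$EU=\frac{\beta^2}2\Big(\big\langle\textstyle\sum x_j,\Gamma\sum x_j\big\rangle-\sum\langle x_j,\Gamma x_j\rangle\Big)\ge-\dfrac g2\sum\|x_j\|^2.$$
Jensen's inequality gives $Ee^U\ge e^{EU}$ and $Ee^{2g\langle X_j,X_j'\rangle}\ge e^{2g\|x_j\|^2}$, which completes the proof. ∎

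### A localization criterion

The next lemma is a form of the rare-stretch strategy [G]. It needs no bound on $\Gamma$. Let
$$Y_m=\sum_{0<i\le j\le m}e^{\beta\omega_i+h}Z_{i,j}.$$

**Lemma 5.** *There is $c_1=c_1(K)>0$ such that, if $x>0$ and $p=\mathbb P(Y_m\ge x)>0$, then*
$$F(\beta,h)\ge\frac p{2m}\log\big(c_1K(m)\,x\,p^{2+\alpha}\big).$$

*Proof.* Call the block $(2jm,2jm+m]$ good if the corresponding translate of $Y_m$ is at least $x$. An ergodic Gaussian sequence is weakly mixing [CFS, Chapter 14], so every power of the shift is ergodic. Hence good blocks have frequency $p$.

Keep only trajectories that visit every good block and have no other contacts, apart from their endpoints. A jump between blocks whose indices differ by $d$ has length in $[m,3dm]$. By Potter's bounds, its weight is at least $c_1K(m)d^{-2-\alpha}$.

The successive values of $d$ have asymptotic mean $1/p$. By concavity, the asymptotic mean of $\log d$ is at most $\log(1/p)$. Each good block contributes a factor at least $x$, and the claim follows. ∎

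### Proof of Proposition 2

The Fejér means $m^{-1}\mathbb E|\sum_{k=1}^me^{ik\theta}\omega_k|^2$ are densities converging weakly to the spectral measure. If $\|\Gamma\|=\infty$, they are not uniformly bounded. So for any $M$, one of them exceeds $16M^2$.

The positive and negative parts of $(\cos k\theta)_{k\le m}$ and $(\sin k\theta)_{k\le m}$ are convex combinations of indicator vectors. By the triangle inequality, there is a set $I\subset\{1,\dots,m\}$ with $\operatorname{Var}(\sum_I\omega_i)\ge M^2m$.

Therefore $\sum_I\omega_i\ge Mm$ with probability at least $e^{-2m}$. Choose $C=C(K)$ with $K(k)\ge e^{-Ck}$ for all $k$. On that event, $Y_m\ge e^{(\beta M-|h|-C)m}$. For $M$ large, Lemma 5 gives $F(\beta,h)>0$. ∎

## 3. Proof of Theorem 1

Assume (H), $g\le1$ and $h\le1$. In this section, constants $c,C$ depend only on $K$.

### 3.1 Notation

Put $V_n=1/\bar K(n)$ and $v_0=1$. For $n\ge1$, put
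$$v_n=V_n-V_{n-1}=K(n)V_{n-1}V_n\sim\alpha^2n^{\alpha-1}/L(n).$$
Then $\sum_{k=0}^nv_k=V_n$, and (H) says that $\sum v_n^2<\infty$.

Regular variation gives $nK(n)V_n\asymp1$ and $V_{2n}\le CV_n$. It also gives $v_k\le Cv_n$ for $n/3\le k\le n$. Moreover, for $n\ge1$ and $0<\theta<1$,
$$\sum_{k=1}^{n-1}v_k^2v_{n-k}^2\le Cv_n^2,\qquad V_n\sum_{k<\theta n}kK(k)\le C\theta^{1/4}n,\qquad\sum_kv_ke^{-k/n}\le CV_n.\tag{3}$$
The first bound uses $\max(k,n-k)\ge n/2$ and (H). The second uses $k\le(\theta n)^{1/4}k^{3/4}$ and Karamata's theorem. The third sum is at most $\sum_{j\ge0}e^{-j}V_{(j+1)n}$.

A configuration $\tau\subset(0,n]$ containing $n$ has annealed weight
$$\prod_{\text{jumps }T}K(T)\;\exp\Big(h|\tau|+\frac{\beta^2}2\langle\delta,\Gamma\delta\rangle\Big).\tag{4}$$
These weights sum to $z_n=\mathbb EZ_{0,n}$. Let $\mu_n$ be the normalized measure, and define
$$y_n=z_n\Big(\mu_n^{\otimes2}\big[e^{2g|\tau\cap\tau'|}\big]\Big)^{1/2},\qquad y_0=z_0=1.$$
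By (2),
$$\mathbb EZ_{0,n}^2=z_n^2\,\mu_n^{\otimes2}\big[e^{\beta^2\langle\delta,\Gamma\delta'\rangle}\big]\le y_n^2.\tag{5}$$

### 3.2 Renewal inequalities

Cut $(0,n]$ into prescribed consecutive intervals, each ending at a contact. On each interval, either sum over all configurations or impose a single jump. The total weight is the product of the weights of the pieces, multiplied by $Ee^U$ as in Lemma 4. Hence:

**Cutting bound.** *The total weight is at most a product over the pieces. An unrestricted piece of length $k$ contributes $y_k$. A single jump of length $k$ contributes $K(k)e^{h+\beta^2\rho_0/2+g}\le13K(k)$.*

In particular, for $0=i_0<i_1<\dots<i_m=n$,
$$z_n\,\mu_n(i_1,\dots,i_m\in\tau)\le\prod_{j=1}^m y_{i_j-i_{j-1}}.\tag{6}$$
The lower bound in Lemma 4 gives, for $i,k\ge1$,
$$z_{i+k}\,\mu_{i+k}(i\in\tau)\ge\frac{z_i^2}{y_i}\cdot\frac{z_k^2}{y_k}.\tag{7}$$

Put $\zeta=e^{2g}-1$. Expand $(1+\zeta)^{|\tau\cap\tau'\cap(0,n)|}$ over subsets and use (6). This gives
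$$y_n^2\le e^{2g}\Big(z_n^2+\sum_{m\ge2}\zeta^{m-1}\sum_{\substack{k_1+\dots+k_m=n\\k_j\ge1}}y_{k_1}^2\cdots y_{k_m}^2\Big).\tag{8}$$

Finally, the jumps of a configuration add up to $n$. Marking one jump, weighted by its length, and applying the cutting bound gives
$$nz_n\le13\sum_{\substack{i+k+l=n\\k\ge1,\ i,l\ge0}}y_i\,kK(k)\,y_l.\tag{9}$$

### 3.3 The induction

Let $S_n(h)=\sum_{k=0}^nz_k$. Fix $D=D(K)\ge2$ so large that
$$\tfrac12c_1\,16^{-2-\alpha}(D-1)\,nK(2n)V_n\ge e\qquad\text{for all }n\ge1.\tag{10}$$
Define
$$\ell(h)=\inf\{n:S_n(h)>DV_n\}\in\{1,2,\dots,\infty\}.$$
This is nonincreasing in $h$.

**Lemma 6.** *There is $A=A(K)\ge1$ with the following property. For each $\eta\in(0,1]$ there is $g_0(K,\eta)>0$ such that, for $g\le g_0$ and $h\le1$,*
$$z_n\le Av_n\quad\text{and}\quad y_n\le z_n+\eta v_n\qquad\text{for all integers }0\le n\le\ell(h).$$

*Proof.* The case $n=0$ is clear. Let $1\le n\le\ell(h)$, and assume the claim for smaller indices. Then $y_k\le2Av_k$ for $k<n$, and $\sum_{k<n}y_k\le2DV_n$.

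Fix $\theta\le1/3$. In (9), the terms with $k\ge\theta n$ contribute at most
$$C_\theta\,nK(n)\,D^2V_n^2\le C'_\theta D^2\,nv_n.$$
In the other terms, $\max(i,l)\ge n/3$. By (3), they contribute at most
$$C\,Av_n\cdot DV_n\sum_{k<\theta n}kK(k)\le C'AD\,\theta^{1/4}\,nv_n.$$
Choose $\theta$ with $C'D\theta^{1/4}\le1/2$, and then $A\ge2C'_\theta D^2$. This gives $z_n\le Av_n$. Neither choice depends on $\eta$.

By (8) and the first bound in (3),
$$y_n^2\le e^{2g}\Big(z_n^2+4A^2v_n^2\sum_{m\ge1}(4CA^2\zeta)^m\Big).$$
Since $z_n\le Av_n$, this yields $y_n\le z_n+\eta v_n$ once $g$ is small in terms of $K$ and $\eta$. ∎

From now on $g\le g_0(K,\eta)$. The value of $\eta$ is fixed in §3.5, in terms of $K$ only.

### 3.4 Equality of the critical points

The set $\{h:\ell(h)=\infty\}$ is closed and downward closed. It contains no $h>0$, because $z_n$ then grows exponentially.

It contains $-g/2$. Indeed, at that value $z_k\le\mathbf P(k\in\tau)$, and the identity $\sum_{k\le n}\mathbf P(k\in\tau)\bar K(n-k)=1$ gives $S_n\le V_n$. So the set equals $(-\infty,h_*]$ for some $h_*\in[-g/2,0]$.

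*Upper bound on $F^{\rm a}$.* At $h_*$, Lemma 6 gives $y_k\le2Av_k$ for all $k$. Expand $e^{t|\tau|}$ over subsets, as in [B], and use (6):
$$z_N(h_*+t)\le e^t\sum_{m\ge1}(e^t-1)^{m-1}\sum_{\substack{k_1+\dots+k_m=N\\ k_j\ge 1}}\ \prod_j2Av_{k_j}.$$
By (3), the series $\sum_Nz_N(h_*+t)e^{-N/n}$ converges when $2AC(e^t-1)V_n<1$. Therefore
$$F^{\rm a}(\beta,h_*+c/V_n)\le1/n\qquad(n\ge1).\tag{11}$$
In particular $F^{\rm a}(\beta,h_*)=0$.

*Lower bound on $F$.* Let $h_*<h\le1$, so that $\ell=\ell(h)$ is finite. Put
$$Y=\sum_{j=0}^{\ell-1}\sum_{k=1}^{\ell}Z_{j,j+k}.$$
Decompose each term at its first contact $i>j$. Since $\sum_{j<i}K(i-j)\le1$, we get $Y\le Y_{2\ell}$. Also
$$\mathbb EY=\ell(S_\ell-1)\ge(D-1)\ell V_\ell.$$
By (5) and Lemma 6,
$$(\mathbb EY^2)^{1/2}\le\ell\sum_{k=1}^\ell y_k\le\ell(S_\ell-1+V_\ell)\le2\,\mathbb EY.$$
The Paley–Zygmund inequality gives $\mathbb P(Y\ge\mathbb EY/2)\ge1/16$. Lemma 5 and (10) now give
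$$F(\beta,h)\ge\frac1{64\,\ell(h)}>0.\tag{12}$$
Hence $h_c(\beta)=h_c^{\rm a}(\beta)=h_*$.

### 3.5 The critical behaviour

It remains to bound $\ell(h_*+t)$ from above. We first bound $S_n(h_*)$ from below. Let
$$\sigma_n(h)=13\sum_{i=0}^ny_i\,\bar K(n-i).$$
Cut a trajectory just before and just after its first jump that lands beyond $n$. Restart from the landing point, and repeat until the remaining length is at most $n$. The cutting bound gives
$$\sum_Nz_N\le\Big(\sum_{i\le n}y_i\Big)\sum_{m\ge0}\sigma_n(h)^m.$$
So $\sigma_n(h)<1$ implies $F^{\rm a}(\beta,h)=0$. By (12) and continuity in $h$, we must have $\sigma_n(h_*)\ge1$ for every $n$.

Split the sum defining $\sigma_n(h_*)$ at $i=(1-\theta)n$, where $\theta\le1/2$. For $n\ge n_0(K,\theta)$,
$$1\le\frac{C\theta^{-\alpha}}{V_n}\sum_{i\le n}y_i+CAv_n\sum_{j\le\theta n}\bar K(j)\le\frac{C\theta^{-\alpha}}{V_n}\sum_{i\le n}y_i+C'A\,\theta^{1-\alpha}.$$
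Choose $\theta$ so that the last term is at most $1/2$. Then $\sum_{i\le n}y_i\ge4\varepsilon V_n$ for large $n$, where $\varepsilon\in(0,1]$ depends only on $K$ and not on $\eta$. **Fix $\eta=\varepsilon$.** Lemma 6 gives
$$S_n(h_*)\ge3\varepsilon V_n\qquad\text{for large }n.$$

Now suppose $0<t\le1$ and $\ell(h_*+t)>2n$. For $h\in[h_*,h_*+t]$ and $k\le n$, we have
$$z_k^2/y_k\ge2z_k-y_k\ge z_k-\varepsilon v_k.$$
Since $\partial_hz_N=\sum_{i=1}^N z_N\,\mu_N(i\in\tau)$, inequality (7) yields, for large $n$,
$$\partial_hS_{2n}\ge\Big(\sum_{k=1}^n\frac{z_k^2}{y_k}\Big)^2\ge(2\varepsilon V_n-1)^2\ge\varepsilon^2V_n^2.$$
Integrating gives $t\varepsilon^2V_n^2\le S_{2n}(h_*+t)\le DV_{2n}$.

Consequently $\ell(h_*+C/V_n)\le2n$ for a suitable $C$ and all large $n$. By (12),
$$F(\beta,h_*+C/V_n)\ge\frac1{128\,n}.\tag{13}$$

The sequence $V_n$ is regularly varying with index $\alpha>0$. So (11) and (13) show that, for small $t$, both $F(\beta,h_*+t)$ and $F^{\rm a}(\beta,h_*+t)$ are comparable to $1/\min\{n:V_n\ge1/t\}$. All constants depend only on $K$. The same estimate holds at $\beta=0$, where $h_*=0$. This proves Theorem 1. ∎

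## 4. Proof of Theorem 3

Fix $\beta>0$, and suppose for contradiction that $h_c(\beta)=h_c^{\rm a}(\beta)=:h_0$. We have $h_0\in[-g/2,0]$. Since $F^{\rm a}$ is finite and convex in $h$, it is continuous, so $F^{\rm a}(\beta,h_0)=0$. Constants may now depend on $K$, $\rho$ and $\beta$.

The plan is as follows. Equality of the critical points forces the disorder, given the polymer, to be close to a Gaussian field shifted along the contacts. We show that this shift would reveal more information about the contact set than its entropy allows.

In this section we also count $0$ as a contact and give it its reward. This changes neither free energy. Let $w_h(\tau)$ be the weight (4) of a finite nonempty set $\tau$, with all its points rewarded, and put $w=w_{h_0}$. Sums over $T$ run over the jumps of $\tau$.

### 4.1 A nearly optimal law

The spectral density is continuous and positive at $0$. Take the Fejér kernel
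$$\varphi_k=\kappa\,\frac{\sin^2(\epsilon k)}{(\epsilon k)^2},\qquad\varphi_0=\kappa.$$
Its Fourier transform is supported in $[-2\epsilon,2\epsilon]$. Choose $\epsilon$ and then $\kappa>0$ so small that $\sum\varphi_k\le1$ and $\hat\varphi^2$ is at most the spectral density of $\beta\omega$.

We can then write $\beta\omega=\varphi*\xi+\tilde\omega$. Here $\xi$ is an i.i.d. standard Gaussian sequence, with law $P$, and $\tilde\omega$ is an independent Gaussian sequence.

Given $\tau$, put $s=\varphi*\delta$. This sequence is summable, and
$$\kappa\delta_i\le s_i\le1.$$
Let $P_\tau$ be the law of $\xi+s$. Averaging the partition function over $\tilde\omega$ gives
$$\bar Z(\xi)=\sum_{\{0,N\}\subset\tau\subset[0,N]}w_h(\tau)\frac{dP_\tau}{dP}(\xi).$$
Take $h=h_0+t$ with $t>0$, and define the probability measure
$$Q(d\xi,\tau)=\frac{w_h(\tau)\,P_\tau(d\xi)}{\bar Z(\xi)}.$$
Its $\xi$-marginal is $P$. Let $\nu$ be its $\tau$-marginal, and let $E$ denote expectation under $Q$. Put
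$$n=E|\tau|,\qquad G=E\log\frac{w(\tau)}{\nu(\tau)},\qquad\Delta=E\,\mathrm{KL}\big(Q(\cdot\,|\,\tau)\,\big|\,P_\tau\big).$$
From the definition of $Q$,
$$E\log\bar Z=tn+G-\Delta.$$

Write $F=F(\beta,h_0+t)$, which is positive by assumption. For large $N$, Jensen's inequality gives both $E\log\bar Z\ge NF/2$ and $G\le\log\sum_\tau w(\tau)\le NF/4$. Hence
$$\Delta+NF/4\le tn,\qquad G\ge-tn.$$
We may therefore fix a sequence of pairs $(t,N)$, with $t\to0$ and $N\to\infty$, along which
$$\Delta=o(n),\qquad G\ge-o(n),\qquad\log N=o(n).\tag{14}$$

Write $\overline E[X]=\limsup E[X]/n$ along this sequence. This functional is monotone and subadditive. Define
$$J(r)=\overline E\Big[\sum_T\log(1+T/r)\Big],\qquad p(r)=\overline E\big[\#\{\text{jumps }T>r\}\big].$$
Both functions are nonincreasing.

For every positive function $f$ on configurations, Jensen's inequality gives
$$E\log\frac{f(\tau)}{w(\tau)}\le\log\sum_\tau f(\tau)-G.\tag{15}$$
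Take $f(\tau)=\prod_TcK(T)(1+T)^{1/4}$, with $c$ so small that $\sum_kcK(k)(1+k)^{1/4}\le1/2$. This is possible because $\alpha\ge1/2$. Since $w(\tau)\le e^{C|\tau|}\prod_TK(T)$, (14) and (15) show that $J(1)<\infty$.

### 4.2 An information bound

An *$r$-grid* is a partition of $\mathbb Z$ into intervals of $r$ sites, called blocks. Grids are nonrandom, but may depend on $(t,N)$. A block is *visited* if it meets $\tau$.

**Lemma 7.** *Let $\mathcal G=\mathcal G(\tau)$ be a set of visited blocks of an $r$-grid. For each block $B$, let $\Phi_B$ be a function of $(\xi_i)_{i\in B}$, bounded below, with $\int e^{\Phi_B}dP\le1$. Then for $\lambda\ge1$,*
$$E\sum_{B\in\mathcal G}\Phi_B\le\log2+\log(18\lambda)\,E|\mathcal G|+2E\sum_T\log\Big(1+\frac T{\lambda r}\Big).$$

*Proof.* Number the blocks so that $0\in B_1$. For a set $I=\{j_1<\dots<j_m\}$ of positive integers, put $j_0=0$, $d_k=j_k-j_{k-1}$, and
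$$\pi(I)=\prod_{k=1}^m\frac1{2\lambda}\Big(1+\frac{d_k}\lambda\Big)^{-2}.$$
Then $\sum_I\pi(I)\le\sum_{m\ge0}2^{-m}=2$.

Since $\xi$ has law $P$ under $Q$, the variable $\sum_I\pi(I)\exp(\sum_{j\in I}\Phi_{B_j})$ has mean at most $2$. Keep only the term corresponding to $\mathcal G$ and use Jensen's inequality:
$$E\sum_{B\in\mathcal G}\Phi_B\le\log2-E\log\pi(\mathcal G).$$
Choose a contact $x_k$ in the $k$-th block of $\mathcal G$, and put $x_0=0$. Then $d_k\le2+(x_k-x_{k-1})/r$, so
$$1+\frac{d_k}\lambda\le3\Big(1+\frac{x_k-x_{k-1}}{\lambda r}\Big).$$
The subadditivity of $x\mapsto\log(1+x)$ finishes the proof. ∎

For a block $B$ of an $r$-grid, put $\theta_B=r^{-1/2}\sum_{i\in B}s_i$. Note that
$$|\tau\cap B|\le\sqrt r\,\theta_B/\kappa.\tag{16}$$
Let $R_r(\tau)=\#\{(i,j)\in\tau^2:|i-j|\le r\}$.

**Lemma 8.** *For every integer $r\ge1$,*
$$\overline E\Big[\sum_{B\text{ visited}}\theta_B^2\,\mathbf 1_{\{\theta_B\ge8\}}\Big]\le32J(r),\qquad\overline E[R_r]\le C\big(rJ(r)+\sqrt r\big).$$

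*Proof.* Let $\mathcal G$ consist of the visited blocks with $\theta_B\ge8$, and put $X_B=r^{-1/2}\sum_{i\in B}\xi_i$. Under $P_\tau$, these variables are independent, with laws $\mathcal N(\theta_B,1)$. Applying (1) to linear functions gives
$$E\sum_{B\in\mathcal G}\big(E[X_B\,|\,\tau]-\theta_B\big)^2\le2\Delta.$$
Since $x^2\ge\theta^2/2-(x-\theta)^2$, it follows that
$$E\sum_{B\in\mathcal G}X_B^2\ge\tfrac12E\sum_{B\in\mathcal G}\theta_B^2-2\Delta.$$
Apply Lemma 7 with $\lambda=1$ and $\Phi_B=X_B^2/4-\frac12\log2$. On $\mathcal G$ we have $\log18+\frac12\log2<4\le\theta_B^2/16$. Together with (14), this proves the first bound.

For the second bound, (16) gives
$$R_r\le3\sum_B|\tau\cap B|^2\le\frac{24\sqrt r}\kappa\,|\tau|+\frac{3r}{\kappa^2}\sum_{B\in\mathcal G}\theta_B^2.\qquad∎$$

### 4.3 Long jumps are rare

Put $b(r)=\bar K(r)$ if $\alpha=1/2$, and $b(r)=r^{-1/2}$ if $\alpha>1/2$. In both cases $b$ is regularly varying with index $-1/2$, and
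$$\bar K(2r)/\bar K(r)\le b(2r)/b(r)\qquad\text{for large }r.$$

**Lemma 9.** *We have $J(r)\le Cb(r)$ for all $r\ge1$.*

*Proof.* **Step 1: approximate regeneration.** Fix an integer $r$, and split $\tau$ into *clusters* at its jumps longer than $r$. The pair count $R_r$ is additive over clusters.

Take any $r$-grid. If two sites at distance greater than $r$ lie in blocks whose indices differ by $d$, then $d\ge1$ and their distance is at least $r\max(1,d-1)$. Also $\sum_j|\tau\cap B_j|\,|\tau\cap B_{j+d}|\le R_r$, by Cauchy–Schwarz. Since $a>1$, summing over $d$ gives
$$\beta^2\sum_{j-i>r}|\rho_{j-i}|\,\delta_i\delta_j\le C_2\,r^{-a}R_r(\tau).$$
This bounds the total interaction between clusters.

For a cluster $\gamma$, put $\hat w(\gamma)=w(\gamma)e^{-C_2r^{-a}R_r(\gamma)}$. For a configuration, put $f_0(\tau)=\prod_\gamma\hat w(\gamma)\prod_{T>r}K(T)$. Then
$$f_0(\tau)\le w(\tau)\le f_0(\tau)\,e^{2C_2r^{-a}R_r(\tau)}.\tag{17}$$

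Let $\chi$ be the sum of $\hat w(\gamma)$ over all possible clusters, up to translation. Because $F^{\rm a}(\beta,h_0)=0$, the sum of $w(\tau)e^{-x\max\tau}$ over all finite configurations starting at $0$ converges for each $x>0$. The corresponding sum for $f_0$ is a geometric series, and it converges by (17). Its ratio therefore satisfies
$$\Big(\sum_\gamma\hat w(\gamma)e^{-x\operatorname{diam}\gamma}\Big)\sum_{k>r}K(k)e^{-xk}<1.$$
Letting $x\downarrow0$ gives $\chi\bar K(r)\le1$.

Now let $\psi$ satisfy $\sum_{k>r}K(k)e^{\psi(k)}\le\bar K(r)$. Apply (15) to $f=f_0\prod_{T>r}e^{\psi(T)}$. A configuration has at most $N+1$ clusters, so $\sum_\tau f(\tau)\le(N+1)/\bar K(r)$. By (14), (17) and Lemma 8,
$$\overline E\Big[\sum_{T>r}\psi(T)\Big]\le C\,r^{1-a}\big(J(r)+r^{-1/2}\big).\tag{18}$$

**Step 2: two choices of $\psi$.** First take $\psi(k)=\frac14\log(k/r)-C_3$. For large $C_3$, this is admissible for every $r$, by Karamata's theorem. Use the bound $\log(1+u)\le\min(u,1)+\log_+u$. For large $r$, the term in $J(r)$ on the right of (18) can be absorbed, and $r^{1/2-a}\le b(r)$. We obtain
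$$J(r)\le\frac Cr\sum_{k=0}^{r-1}p(k)+Cb(r).\tag{19}$$

Next put $x=r^{(1-a)/2}$ and $\vartheta=\bar K(2r)/\bar K(r)$. The function
$$\psi(k)=x\mathbf 1_{\{k>2r\}}-\vartheta(e^x-1)$$
is admissible. Since $e^x-1\le x+x^2$, (18) gives, for large $r$,
$$p(2r)\le(1+x)\frac{b(2r)}{b(r)}\,p(r)+Cx\big(J(r)+r^{-1/2}\big).\tag{20}$$

**Step 3: iteration.** For $r$ a power of $2$, let $M(r)$ be the maximum of $1$ and the ratios $p(k)/b(k)$ for $k=1,2,4,\dots,r$. By monotonicity, $p(k)\le CM(r)b(k)$ for all $1\le k\le r$. Also $p(0)\le1$. So (19) and Karamata's theorem give $J(r)\le CM(r)b(r)$ for large $r$.

Insert this into (20). Since $r^{-1/2}/b(r)$ is slowly varying, for large $r$ we get
$$M(2r)\le\big(1+Cr^{(1-a)/4}\big)M(r).$$
Hence $M$ is bounded. The lemma follows for large powers of $2$, and then for all $r$ by monotonicity. ∎

### 4.4 Most contacts start chains of large weight

For $r$ a power of $2$, put $m_r=\lceil1/b(r)\rceil$. By Lemma 9, there is $C_0\ge1$ with $m_rJ(r)\le C_0$ for all such $r$.

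The failure of (H) implies $\sum_rm_r^2/r=\infty$, the sum being over powers of $2$. Choose a finite set $\mathcal R$ of powers of $2$ such that
$$\Lambda:=\sum_{r\in\mathcal R}\frac{m_r^2}r\qquad\text{satisfies}\qquad\frac{\kappa\sqrt\Lambda}3\ge e^{8C_0+1}.$$
Put $\pi_r=m_r^2/(r\Lambda)$ for $r\in\mathcal R$, and $m_*=\max_{\mathcal R}m_r$. For integers $x\ge1$, define
$$W(x)=\frac{\sqrt\Lambda}3\sum_{r\in\mathcal R}\frac{\pi_r}{m_r}\Big(1+\frac xr\Big)^{-2}.$$

Clearly $\|W\|_1<\infty$. Also $W=\frac13\sum_r\sqrt{\pi_r}\,f_r$, where $f_r(x)=r^{-1/2}(1+x/r)^{-2}$. For $r\le r'$ we have $\langle f_r,f_{r'}\rangle\le\sqrt{r/r'}$. Therefore
$$\|W\|_2^2\le\tfrac19\sum_{k\in\mathbb Z}2^{-|k|/2}<1.$$
For a set $A=\{i_0<\dots<i_q\}$, write $W(A)=\prod_{j=1}^qW(i_j-i_{j-1})$.

Fix $q\ge1$, and list the contacts as $\tau_0<\tau_1<\cdots$. Introduce an auxiliary walk $0=u_0<u_1<\dots<u_q$ with independent steps. At step $j$, choose $r_j$ with law $(\pi_r)$, and then choose $u_j-u_{j-1}$ uniformly in $\{1,\dots,m_{r_j}\}$. Whenever $\tau_{k+qm_*}$ exists, put
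$$D_k=E_{\rm walk}\sum_{j=1}^q\log\Big(1+\frac{\tau_{k+u_j}-\tau_{k+u_{j-1}}}{r_j}\Big).$$
By subadditivity,
$$\sum_kD_k\le q\sum_{r\in\mathcal R}\pi_rm_r\sum_T\log(1+T/r).$$
So $\overline E[\sum_kD_k]\le C_0q$, and hence
$$\overline E\big[\#\{k:D_k>4C_0q\}\big]\le\tfrac14.\tag{21}$$

If $D_k\le4C_0q$, then the definition of $W$ and Jensen's inequality for the walk give
$$\sum_{\substack{A\subset\{\tau_k,\dots,\tau_{k+qm_*}\}\\|A|=q+1,\ \min A=\tau_k}}\kappa^qW(A)\ \ge\ \Big(\frac{\kappa\sqrt\Lambda}3\Big)^qe^{-2D_k}\ \ge\ e^q.\tag{22}$$

### 4.5 The contradiction

Fix $\sigma>0$ so small that
$$\sigma\big(1+10\log_+(2\|W\|_1^2)\big)<\tfrac12.\tag{23}$$
Let $\ell$ be a large integer, and put $q=\lceil10\sigma\log\ell\rceil$. The limit in $\overline E$ is always taken with $\ell$ fixed. By Lemma 9, $J(\ell)\le\ell^{-1/2+o(1)}$ as $\ell\to\infty$.

In a uniformly shifted $\ell$-grid, a jump $T$ changes block with probability $\min(1,T/\ell)\le2\log(1+T/\ell)$. So we can choose $\ell$-grids for which
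$$\overline E[\#\text{ visited blocks}]\le2J(\ell).\tag{24}$$

Call the contact $\tau_k$ *good* if $\tau_{k+qm_*}$ exists, lies in the same block as $\tau_k$, and $D_k\le4C_0q$. Let $\mathcal G$ be the set of blocks $B$ that satisfy $\theta_B\le\ell^\sigma$ and contain at least $\ell^{1/2-\sigma}$ good contacts.

**Step 1: $\mathcal G$ is large.** We apply $\overline E$ to the number of contacts in each of three exceptional classes.

- Contacts that are not good contribute at most $\frac14+2qm_*J(\ell)$, by (21) and (24).
- Contacts in blocks with $\theta_B>\ell^\sigma$ contribute at most $32\kappa^{-1}\ell^{1/2-\sigma}J(\ell)$, by (16) and Lemma 8.
- Good contacts in blocks with fewer than $\ell^{1/2-\sigma}$ good contacts contribute at most $2\ell^{1/2-\sigma}J(\ell)$, by (24).

For large $\ell$, the total is at most $1/2$, whereas $\overline E[|\tau|]=1$. Every other contact lies in a block of $\mathcal G$. By (16), each such block has at most $\ell^{1/2+\sigma}/\kappa$ contacts. Therefore
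$$\overline E[|\mathcal G|]\ge\frac\kappa2\,\ell^{-1/2-\sigma}.\tag{25}$$

**Step 2: the blocks of $\mathcal G$ can be detected from $\xi$.** Define
$$X_B=\ell^{-1/2}\sum_{A\subset B,\ |A|=q+1}W(A)\prod_{i\in A}\xi_i,\qquad\mathcal E_B=\{X_B\ge\ell^{8\sigma}\}.$$
Under $P$, the variable $X_B$ has mean $0$ and variance at most $\|W\|_2^{2q}\le1$. Hence $P(\mathcal E_B)\le\ell^{-16\sigma}$.

Now fix $\tau$ and $B\in\mathcal G$. Expand
$$X_B=\sum_Ic_I\prod_{i\in I}(\xi_i-s_i),\qquad c_I=\ell^{-1/2}\sum_{A\supset I}W(A)\prod_{i\in A\setminus I}s_i\ge0,$$
where $A$ still ranges over subsets of $B$ of size $q+1$. Under $P_\tau$, the mean of $X_B$ is $c_\emptyset$ and its variance is $\sum_{I\ne\emptyset}c_I^2$.

Since $s\ge\kappa\delta$, summing (22) over the good contacts in $B$ gives
$$c_\emptyset\ge\ell^{-1/2}\,\ell^{1/2-\sigma}\,\kappa e^q\ge\kappa\,\ell^{9\sigma}.$$

The terms with $|I|=q+1$ contribute at most $1$ to the variance. For the other terms, put $\Theta=(q+1)\|W\|_1^q$. Every site $i$ satisfies $\sum_{A\ni i}W(A)\le\Theta$. Using $0\le s_i\le1$, we get
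$$\max_{I\ne\emptyset}c_I\le\Theta\,\ell^{-1/2},\qquad\sum_{|I|\le q}c_I\le2^{q+1}\ell^{-1/2}\sum_AW(A)\sum_{i\in A}s_i\le2^{q+1}\Theta\,\theta_B.$$
So the variance is at most $1+2^{q+1}\Theta^2\ell^{\sigma-1/2}$. By (23), this is at most $2$ for large $\ell$. Chebyshev's inequality then gives $P_\tau(\mathcal E_B^c)\le1/8$ for large $\ell$, uniformly in $\tau$ and $B\in\mathcal G$.

The events $\mathcal E_B$ are independent under $P_\tau$. By (1),
$$E\sum_{B\in\mathcal G}\mathbf 1_{\mathcal E_B^c}\le\Delta+\frac{e-1}8\,E|\mathcal G|\le\Delta+\frac14E|\mathcal G|.\tag{26}$$

**Step 3: $\mathcal G$ is small.** Apply Lemma 7 with $r=\ell$, $\lambda=\ell^{4\sigma}$ and
$$\Phi_B=16\sigma(\log\ell)\,\mathbf 1_{\mathcal E_B}-\log2.$$
The condition $\int e^{\Phi_B}dP\le1$ holds because $P(\mathcal E_B)\le\ell^{-16\sigma}$. Using (26), (14) and Lemma 9, we obtain
$$\big(8\sigma\log\ell-\log36\big)\,\overline E[|\mathcal G|]\le2J(\ell^{1+4\sigma})\le\ell^{-1/2-2\sigma+o(1)}.$$
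For large $\ell$, this contradicts (25). Hence $h_c(\beta)>h_c^{\rm a}(\beta)$, which proves Theorem 3. ∎
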